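# The Dax invariant as a coincidence index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cha recently proved that the Dax invariant of homotopic disks in an oriented topological 4-manifold can be defined without local flatness, and that it is invariant under arbitrary isotopies. We give a simpler proof. Each coefficient is the coincidence index of two maps from one fixed 4-dimensional polytope to the universal cover. The definition needs no perturbation and no choice of neighborhoods. Homotopy invariance is then immediate, and the symmetry of the invariant follows by cutting a cube in half.

## 1. Introduction

Let $M$ be a connected oriented topological 4-manifold with nonempty boundary, not necessarily compact. Put $\pi=\pi_1(M)$ and $\Lambda=\mathbb Z[\pi\smallsetminus 1]$. Let $\Lambda^\sigma\subset\Lambda$ be the subgroup fixed by the involution $g\mapsto g^{-1}$.

Fix an embedding $\partial D^2\to\partial M$. A *disk* is any continuous injection $D^2\to M$ extending it. Homotopies of disks are rel boundary, and an *isotopy* is a homotopy through disks. Neither disks nor isotopies are assumed to be locally flat.

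**Theorem** (Cha [C1, §4, in particular Theorems 4.7 and 4.9]). *There is a homomorphism $d\colon\pi_3(M)\to\Lambda^\sigma$, and for each pair of homotopic disks an element*
$$\operatorname{Dax}(D_0,D_1)\in\Lambda^\sigma/d(\pi_3(M)),$$
*with the following properties.*

1. *$\operatorname{Dax}(D_0,D_1)$ depends only on the isotopy classes of $D_0$ and $D_1$. It vanishes if they are isotopic.*
2. *$\operatorname{Dax}(D_0,D_2)=\operatorname{Dax}(D_0,D_1)+\operatorname{Dax}(D_1,D_2)$.*
3. *For smooth neat disks in a smooth manifold it is the smooth Dax invariant. For locally flat neat disks it is the invariant of Cha and Kim, for every choice of almost smooth structure.*

We construct the invariant and prove (1) and (2) in Sections 3–5. The only tools are elementary algebraic topology and a collar of $\partial M$. Section 6 checks that our invariant equals Cha's, with the same target group, and proves (3). No result of [C1] is used.

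### Previous work

The smooth invariant goes back to Dax [D]. Gabai [G] applied it to disks by sweeping them out by arcs. Kosanović and Teichner [KT] proved that its values are symmetric. Cha and Kim [CK] extended it to locally flat disks using their stable smoothing theorem. As described in [C1], Lin, Xie and Zhang [LXZ] treated topological arcs using smoothing and configuration space models from embedding calculus.

Cha's proof [C1] is the only earlier one I know that covers arbitrary disks and isotopies. He encloses the double points with label $g$ in a compact 6-manifold $V_g$, and evaluates the Thom class of a diagonal on $V_g$. Since $V_g$ depends on the map, he must construct it, prove independence of the choice, and control it as the map varies.

### What is new

The new contribution is the proof, which rests on formula (2) below. Its domain depends neither on the map nor on $g$. This removes the following steps.

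| Step | In [C1] | Here |
|---|---|---|
| Definition | Perturb, separate the labels, build $V_g$, prove independence of choices (2.1–2.3, 2.6) | One formula |
| Homotopy invariance | Perturb the homotopy; prove that labels and $V_g$ are stable under small changes (2.1, 2.4, 2.5) | Homotopy invariance of homology |
| Symmetry | A second labelled set, with neighborhoods $W_g$ containing suitably chosen $V_g$ (4.2) | A linear homotopy on a fixed cube |
| Independence of the homotopy of disks | An explicit filling and excision (4.5) | The exact sequence of a pair |

Several ideas are borrowed. The use of the Thom class for this problem is Cha's. Sorting coincidences by deck transformations is the classical idea behind the Reidemeister trace; see [S]. Pairs of points on a curve are used by Dax [D] and by Budney and Gabai [BG]. Passing from two disks to a loop of arcs is Gabai's idea. Deducing symmetry from the vanishing of an intersection number is due to Kosanović and Teichner, and is also Cha's strategy.

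## 2. The coincidence index

We recall a standard definition. Let $X$ be an oriented topological manifold without boundary, of even dimension $n$. The Thom class of the diagonal is the unique class
$$U\in H^n(X\times X,\;X\times X\smallsetminus\Delta)$$
with the following local form [GH, §30]. Near each point of $\Delta$, in an oriented chart of $X$, it is the pullback of the positive generator of $H^n(\mathbb R^n,\mathbb R^n\smallsetminus0)$ under $(p,q)\mapsto p-q$.

Let $V$ be a compact oriented $n$-manifold. A *coincidence* of maps $a,b\colon V\to X$ is a point where $a=b$. If there is none on $\partial V$, put
$$\operatorname{ind}(a,b;V)=\bigl\langle U,\,(a,b)_*[V,\partial V]\bigr\rangle\in\mathbb Z .$$
For $X=\mathbb R^n$ this is the degree of $a-b$ over $0$. We use three properties.

- **(I1)** The index is unchanged by homotopies of $(a,b)$ with no coincidence on $\partial V$.
- **(I2)** Suppose compact $n$-manifolds $V_1,\dots,V_k\subset V$ have disjoint interiors, and these interiors contain all coincidences. Then the index on $V$ is the sum of the indices on the $V_i$. In particular, it is zero if there are no coincidences.
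- **(I3)** The index is unchanged by exchanging $a$ and $b$, or by composing both with an orientation-preserving open embedding of $X$. Reversing the orientation of $V$ changes its sign.

Here (I1) is homotopy invariance of homology and (I2) is excision. Property (I3) follows from the local form of $U$, because $-\mathrm{id}$ preserves the orientation of $\mathbb R^n$.

## 3. Families of paths

Let $I=[0,1]$, and fix distinct points $z_0,z_1\in\partial M$. The basepoint is $z_0$. Let $\mathcal P$ be the space of paths $I\to M$ from $z_0$ to $z_1$, with the compact-open topology. Let $\mathcal E\subset\mathcal P$ consist of the injective paths.

A *family* is a map $(I^2,\partial I^2)\to(\mathcal P,\mathcal E)$. We write it as a map $H\colon I^3\to M$, with values $H(s,\tau)$. Here $s$ is the path parameter and $\tau=(t,u)\in I^2$. Families are exactly the maps satisfying condition (D) of [C1].

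Attach an external collar to get $N=M\cup(\partial M\times[0,\infty))$. Prolong every path to $J=[-1,2]$ by the same two straight segments:
$$H(s,\tau)=(z_0,-s)\quad(s\le0),\qquad H(s,\tau)=(z_1,s-1)\quad(s\ge1).$$
This creates no new self-intersections of any path.

Let $X$ be the universal cover of $N$, with basepoint $\tilde z_0$. The group $\pi$ acts on $X$ freely, properly discontinuously, and preserving orientation. Let $\tilde H\colon J\times I^2\to X$ be the lift with $\tilde H(0,\tau)=\tilde z_0$.

Consider the convex polytope
$$Q=\{(s',s,t,u)\in J^2\times I^2 : s\le s'\},$$
oriented by the displayed order of coordinates. For $g\ne1$, the equation
$$\tilde H(s,\tau)=g\tilde H(s',\tau)\tag{1}$$
has no solution on $\partial Q$. Indeed, a solution has $s\neq s'$, because $g$ has no fixed point. It therefore gives a self-intersection of the prolonged path $H(\cdot,\tau)$. This forces $\tau\notin\partial I^2$ and $s,s'\in I\subset\operatorname{int}J$.

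We may therefore define
$$n_g(H)=\operatorname{ind}\bigl(\tilde H(s,\tau),\;g\tilde H(s',\tau);\;Q\bigr),\qquad \operatorname{dax}(H)=\sum_{g\ne1}n_g(H)\,g\in\Lambda.\tag{2}$$
The sum is finite because the compact image of $\tilde H$ meets only finitely many of its translates.

**Lemma 1.** *The element $\operatorname{dax}(H)$ is invariant under homotopy through families. It is additive under concatenation in $t$ or $u$. It vanishes if every path of $H$ is injective.*

*Proof.* A homotopy lifts to $X$, and at no stage does (1) have a solution on $\partial Q$. So (I1) applies. Concatenation cuts $Q$ into two rescaled copies of itself, so (I2) gives additivity. If every path is injective, (1) has no solutions. ∎

## 4. Symmetry

For a family $H$, put $\hat H(s,t,u)=(H(s,t,u),u)\in M\times I$, where $(s,t,u)\in I^3$.

**Lemma 2.** *Suppose that $S=\hat H(\partial I^3)$ lies in $\partial(M\times I)$, and that every loop in $S$ is null-homotopic in $M\times I$. Then $\operatorname{dax}(H)\in\Lambda^\sigma$.*

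*Proof.* Push $H$ inward along a collar of $\partial M$ in $M$, by an amount that vanishes exactly on $\partial I^3$. This changes neither $S$ nor $\operatorname{dax}(H)$. So we may assume that $\hat H(\operatorname{int}I^3)$ misses $\partial(M\times I)$, and hence misses $S$.

Fix $g\ne1$. For points $x=(s,t,u)$ and $y=(s',t',u)$ of $J\times I^2$, we claim that
$$\tilde H(x)=g\tilde H(y)\quad\Longrightarrow\quad x,y\in\operatorname{int}I^3.\tag{3}$$
The left side gives $H(x)=H(y)$. If the conclusion fails, there are two cases.

- The point $H(x)$ lies outside $M$. Then $s=s'\notin I$. The map $\tilde H(s,\cdot,\cdot)$ lifts a constant map, so $\tilde H(x)=\tilde H(y)$.
- Both $x$ and $y$ lie in $I^3$, and one lies in $\partial I^3$. Then $\hat H(x)=\hat H(y)\in S$, so both lie in $\partial I^3$. A path from $x$ to $y$ in $\partial I^3$ maps to a loop in $S$. This loop is null-homotopic in $M\times I$, so again $\tilde H(x)=\tilde H(y)$.

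In both cases $g$ has a fixed point, which is impossible. This proves (3).

On the cube $C=J^2\times I^2$, with coordinates $(s',s,t,u)$, consider the maps
$$a=\tilde H(s,t,u),\qquad b_v=g\tilde H(s',vt,u)\qquad(0\le v\le1).$$
By (3), the pair $(a,b_v)$ never has a coincidence on $\partial C$, and $(a,b_0)$ has no coincidence at all. Hence $\operatorname{ind}(a,b_1;C)=0$.

The hyperplane $s=s'$ contains no coincidence of $(a,b_1)$. It cuts $C$ into $Q$ and the mirror image of $Q$. The index on $Q$ is $n_g(H)$. The reflection $s\leftrightarrow s'$ reverses orientation, so the index on the mirror image is
$$-\operatorname{ind}\bigl(\tilde H(s',\tau),\,g\tilde H(s,\tau);Q\bigr)
=-\operatorname{ind}\bigl(\tilde H(s,\tau),\,g^{-1}\tilde H(s',\tau);Q\bigr)=-n_{g^{-1}}(H).$$
Here we used (I3) to exchange the two maps and apply $g^{-1}$ to both. By (I2), $n_g(H)-n_{g^{-1}}(H)=0$. ∎

## 5. Disks: proof of (1) and (2) of the Theorem

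Regard $D^2$, with its orientation, as the $(s,t)$-square with each of the sides $s=0$ and $s=1$ collapsed to a point. Let $z_0,z_1\in\partial M$ be the images of these two points. A disk $D$ then gives a path
$$\ell_D\colon I\to\mathcal E,\qquad t\mapsto D(\cdot,t).$$
It runs from the lower boundary semicircle to the upper boundary semicircle, which we call $\zeta$.

The group $\pi_2(\mathcal P,\mathcal E,\zeta)$ consists of the based homotopy classes of families sending the corner $(t,u)=(1,0)$ to $\zeta$. Its product is concatenation in $t$ of representatives that are constant on the three sides other than $u=1$. By Lemma 1, dax is a homomorphism from this group to $\Lambda$.

Consider the exact sequence
$$\pi_3(M)=\pi_2(\mathcal P,\zeta)\xrightarrow{\ j\ }\pi_2(\mathcal P,\mathcal E,\zeta)\xrightarrow{\ \partial\ }\pi_1(\mathcal E,\zeta),$$
where $\partial$ reads the boundary of the square clockwise. Define $d=\operatorname{dax}\circ j$. By exactness, dax descends to a homomorphism
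$$\phi\colon\operatorname{im}\partial\longrightarrow\Lambda/d(\pi_3(M)).$$

A homotopy $H$ from $D_0$ to $D_1$, with time parameter $u$, is a family with $\partial[H]=[\ell_{D_0}^{-1}\ell_{D_1}]$. Define
$$\operatorname{Dax}(D_0,D_1)=\phi\bigl([\ell_{D_0}^{-1}\,\ell_{D_1}]\bigr).\tag{4}$$
This is the class of $\operatorname{dax}(H)$, for every such $H$.

Lemma 2 applies to a representative of an element of $\pi_2(\mathcal P,\zeta)$, because $S=\zeta(I)\times I$ is an embedded square in $\partial M\times I$. It also applies to a homotopy between disks, because $S$ is then an embedded 2-sphere in $\partial(M\times I)$. So $d$ takes values in $\Lambda^\sigma$, and (4) lies in $\Lambda^\sigma/d(\pi_3(M))$.

An isotopy of a disk $D$ is a homotopy of $\ell_D$ in $\mathcal E$ rel endpoints. It therefore preserves the class of the loop in (4). That class is trivial when $D_0$ and $D_1$ are isotopic. This proves part (1).

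Part (2) holds because $\phi$ is a homomorphism and
$$[\ell_{D_0}^{-1}\ell_{D_2}]=[\ell_{D_0}^{-1}\ell_{D_1}]\,[\ell_{D_1}^{-1}\ell_{D_2}].\qquad\blacksquare$$

## 6. Agreement with the earlier definitions

The earlier definitions use the *track* $\bar H(s,\tau)=(H(s,\tau),\tau)$, which we view as a map to $N\times\mathbb R^2$. We follow the conventions of [CK, C1], and use the same parametrization of $D^2$ by the square.

A *double point* is a pair $x=(s,\tau)$, $y=(s',\tau)$ with $s<s'$ and $\bar H(x)=\bar H(y)$. Its *label* is the class of the loop
$$H|_{[0,s]\times\tau}\cdot\bigl(H|_{[0,s']\times\tau}\bigr)^{-1}.$$
The lift of this loop from $\tilde z_0$ ends at $g\tilde z_0$ exactly when equation (1) holds. So the set $K_g$ of double points with label $g\neq1$ is the solution set of that equation in $Q$.

**Lemma 3.** *Let $V\subset(J\times I^2)^2$ be a compact 6-manifold that contains $K_g$ in its interior and contains no other solution of $\bar H(x)=\bar H(y)$. Then*
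$$n_g(H)=-\operatorname{ind}\bigl(\bar H(x),\bar H(y);V\bigr).\tag{5}$$

*Proof.* Write $x=(s,\tau)$ and $y=(s',\tau')$. By the local form of $U$, an orientation-preserving covering pulls back the Thom class to the Thom class near the diagonal. So the index in (5) equals that of the lifts
$$\bigl(\tilde H(s,\tau),\,\tau\bigr),\qquad\bigl(g\tilde H(s',\tau'),\,\tau'\bigr)$$
to $X\times\mathbb R^2$. Deform the second map through
$$\bigl(g\tilde H(s',(1-v)\tau'+v\tau),\,\tau'\bigr),\qquad 0\le v\le1 .$$
A coincidence forces $\tau=\tau'$, so the coincidence set remains $K_g$ and the index is unchanged.

Put $w=\tau-\tau'$. At $v=1$ the two maps are $(a,\tau)$ and $(b,\tau-w)$, where $a,b\colon Q\to X$ are the maps in formula (2). By excision, we may compute their index on $Q\times D^2$, in the coordinates $(s',s,\tau,w)$. The Thom class of a product is the product of the Thom classes. Its pullback is therefore $(a,b)^*U$ times the positive generator of $H^2(D^2,\partial D^2)$, which evaluates to $n_g(H)$.

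Finally, the coordinate change $(s,\tau,s',\tau')\mapsto(s',s,\tau,w)$ has determinant $-1$. ∎

**Cha's invariant.** When the double points map into the interior of $M\times I^2$, the right side of (5) is Cha's definition of the coefficient of $g$ [C1, Definition 2.3]. He extends it to other families by a homotopy rel $\partial I^3$ [C1, Definition 2.6]. By Lemmas 1 and 3, his dax equals ours on every family. Hence the homomorphisms $d$ agree, and so do the invariants of disks [C1, Definitions 2.11 and 4.4].

**The smooth invariant.** Suppose the track has finitely many double points, all interior and transverse, smoothly or topologically. Near each one, choose a chart in which the oriented first and second sheets are $\mathbb R^3\times0$ and $0\times\mathbb R^3$. The sign $\varepsilon$ of the double point is the orientation sign of this chart.

In these coordinates $\bar H(x)-\bar H(y)=(x,-y)$, which has degree $-1$. So the local index is $-\varepsilon$. Lemma 3 and (I2) give
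$$\operatorname{dax}(H)=\sum_{g(p)\ne1}\varepsilon(p)\,g(p),\tag{6}$$
where $p$ runs over the double points and $g(p)$ is the label. The smooth invariant and the smooth homomorphism $d$ are defined by the count (6), after a generic perturbation rel $\partial I^3$. By Lemma 1 they equal ours.

**The Cha–Kim invariant.** We recall its definition [CK, §4]; see also [C2, §2.1]. Fix a smooth structure on $M_0=M\smallsetminus\{p_0\}$, where $p_0$ is an interior point. Their homomorphism on $\pi_3(M)$ is given by moving a representative into $M_0$ and taking the smooth count there.

Given locally flat disks, they first isotope the disks off $p_0$ and off a small closed ball $B\subset\operatorname{int}M_0$. They choose a homotopy $H$ between the disks in $M_0\smallsetminus B$. They also choose isotopies $h_i$ from $D_i$ to smooth disks in $M'=M_0\,\#\,k(S^2\times S^2)$, where the sum is formed in $B$. Their invariant is the class of the smooth count for the concatenation $h_0^{-1}*H*h_1$. By (6) and Lemma 1, this count equals $\operatorname{dax}(H)$ computed in $M'$.

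It remains to compare ambient manifolds. Suppose a family lies in a connected open subset that contains the boundary and whose inclusion is an isomorphism on $\pi_1$. The induced map of universal covers is an equivariant open embedding. By (I3), dax can therefore be computed in that subset.

Applied to $M_0\subset M$, this shows that their homomorphism is $d$. Applied to $M_0\smallsetminus B$, which is such a subset of both $M'$ and $M$, it shows that their invariant is (4). This proves part (3) and completes the proof of the Theorem. ∎

### Consequences

As in [C1], the Theorem combines with the light bulb theorems of Cha and Kim. Suppose the boundary circle has a geometric dual sphere in $\partial M$. By [CK, Corollary H], homotopic locally flat neat disks with zero Dax invariant are locally flatly isotopic. So, by parts (1) and (3), any isotopic locally flat neat disks are locally flatly isotopic. If the disks and $M$ are smooth, [CK, Corollary A] then gives a smooth isotopy.

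The construction of $\phi$ in Section 5 works for any base arc $\zeta\in\mathcal E$, and gives the topological Dax map of [C1, §3.2]. Its bijectivity on the arc spaces considered there is a separate theorem [LXZ, C1], which we do not reprove.
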